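# Counting the damped modes and locating the bifurcation in the spectrum of nearly extremal Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasinormal spectrum of a nearly extremal Kerr black hole splits into zero-damping modes (ZDMs) and damped modes (DMs) when $\mu=m/(l+1/2)$ lies below a critical value $\mu_c$. The number $N$ of DMs and the spin $a_s$ at which the split occurs have not been known analytically. We determine both, with controlled errors, for large $l$ and for $\mu$ in an $l$-independent interval below $\mu_c$. The DMs near $\omega=m/2$ form one finite arc, with $N\simeq0.885\,(l+1/2)\sqrt{\mu_c-\mu}$. The ZDM branch starts at a complex photon orbit and appears when the real part of an elementary action changes sign, at $1-a_s\simeq1.54\,(\mu_c-\mu)^3$. On the other side of the phase boundary, we prove that no DM lies within a distance proportional to $m$ of $\omega=m/2$. We also obtain $\mu_c$ in closed form.

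***I. Introduction.*** A Kerr black hole (BH) with spin $a$ close to 1 can ring for a very long time (we set $G=c=M=1$). Detweiler [1] traced this to quasinormal modes (QNMs) that gather at the frequency $m/2$. Hod [2] obtained their frequencies,

$$\omega\approx\frac m2-\frac h2\Big[\delta+i\big(n+\tfrac12\big)\Big],\qquad \delta^2\equiv\tfrac74m^2-\big(s+\tfrac12\big)^2-{}_sA_{lm}(m/2).\tag{1}$$

Here $h\equiv\sqrt{1-a^2}$, $s$ is the spin weight, and ${}_sA_{lm}(a\omega)$ is the angular eigenvalue.

Yang *et al.* [3] found that these ZDMs are accompanied by a branch of DMs when $\mu\equiv m/L<\mu_c\simeq0.744$, where $L\equiv l+1/2$ (see also [4–6]). They saw numerically that the two branches separate at a definite spin $a_s$. They expected the number of DMs to be proportional to $L$ but had no formula for it, and they posed the analytic determination of $a_s$ as an open problem.

DMs have since been computed at $a=1$ for low multipoles [7,8], recently with a certified count in a bounded domain for $l=m=3$ [9]. Whether DMs lie near $m/2$ when $\delta^2>0$ was disputed in [10] and examined further in [8,9]. Hatsuda and Shiga [11] derived an exact WKB condition for scalar QNMs of extremal BHs, assuming the topology of the Stokes graph. Cano, David and van der Velden [12] studied how the modes of the real photon orbit scale near the phase boundary; the crossover scale $1-a\sim|\mu-\mu_c|^3$ already appears in that problem. To our knowledge, none of these works gives a law for $N$ or $a_s$.

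In this work we derive both laws near the phase boundary. For $\delta^2<0$ we write

$$\delta=i\beta,\qquad\beta>0,\qquad\eta\equiv\beta^2/m^2 .$$

The parameter $\eta$ measures the distance from the boundary. For large $\beta$ and small $\eta$, with no relation imposed between them, we prove that

$$N=\beta\,[\nu+O(\eta)]+O(1),\qquad 1-a_s=\tfrac12V_s^2\,\eta^3\,[1+O(\eta)],\tag{2}$$

where $\nu\simeq0.5503$ and $V_s\simeq0.1736$ do not depend on $s$. The precise statements are Theorems 1 and 2, which also give conditions that retain all orders in $\eta$.

Throughout, $s\in\{0,\pm1,\pm2\}$, $1/2\le\mu\le1$, and $l$ is large. Implied constants do not depend on $l$ or $m$. Decimal values were evaluated by hand from the displayed formulas, and the proofs do not rely on them.

***II. Reflection amplitudes.*** Let $z=r-1$ and $\Delta=z^2-h^2$, and define

$$K=\omega z^2+2\omega z+k,\qquad k=(1+a^2)\omega-am,$$

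$$\Lambda^2={}_sA_{lm}(a\omega)+\big(s+\tfrac12\big)^2+a^2\omega^2-2am\omega .$$

With $u=\Delta^{s/2}R$ and $w=\int_z^\infty dz/\Delta$, the radial Teukolsky equation is exactly

$$\frac{d^2u}{dw^2}=Qu,\qquad Q=\Lambda^2\Delta-K^2-2is(\Delta K_z-zK)-\frac\Delta4+s^2h^2.\tag{3}$$

Let $H_\pm$ and $I_\pm$ be the usual outgoing $(+)$ and ingoing $(-)$ solutions at the horizon and at infinity. We normalize each pair to be asymptotic to $p^{-1/2}\exp(\pm\int p\,dw)$, where $p$ is the outgoing branch of $\sqrt Q$. At infinity these forms hold for $|\arg\omega z|<\pi$. At the horizon they hold as $\mathrm{Re}\,w\to\infty$ if $a<1$, and for $|\arg kw|<\pi$ if $a=1$. The two pairs have equal Wronskians, so

$$H_-=\mathcal AI_-+\mathcal BI_+,\qquad H_+=\tilde{\mathcal B}I_-+\tilde{\mathcal A}I_+,\qquad\mathcal A\tilde{\mathcal A}=1+\mathcal B\tilde{\mathcal B}.$$

The product $\mathcal B\tilde{\mathcal B}$ is the same for every normalization with equal Wronskians. The QNMs are the zeros of $\mathcal A$.

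We use the mode stability theorem [13]: for $a\le1$ there are no QNMs with $\mathrm{Im}\,\omega\ge0$, where $\omega=0$ and, at $a=1$, $\omega=m/2$ are excluded. Take $\mathrm{Im}\,\omega<0$, with $\mathrm{Re}\,\omega>m/2$ if $a=1$. Complex conjugation maps Eq. (3) to the equation for $(\omega^*,-s)$ and exchanges ingoing with outgoing waves. A zero of $\tilde{\mathcal A}$ would therefore give a growing mode. Hence $\tilde{\mathcal A}\neq0$, and the QNMs are exactly the roots of

$$\mathcal B\tilde{\mathcal B}=-1.\tag{4}$$

***III. WKB analysis.*** We evaluate Eq. (4) on complex paths that go around the turning points, a classical device of complex WKB theory [14].

For an equation $\psi''=q\psi$, call a path *progressive* if $q\ne0$ on it and $\mathrm{Re}\int\sqrt q\,dy$ increases along it. A path $y(\tau)$ has this property whenever $q\dot y^2$ avoids $(-\infty,0]$. On a progressive path, Olver's theorem [15] provides a solution

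$$\psi=q^{-1/4}e^{\int\!\sqrt q\,dy}(1+\mathsf e),\qquad|\mathsf e|,\ |q^{-1/2}\mathsf e'|\le e^{\mathcal E}-1,\qquad\mathcal E=\int\big|q^{-1/4}(q^{-1/4})''\,dy\big|.\tag{5}$$

If the real part of the exponent diverges at the initial end, this is the solution that is recessive there.

*The product formula.* Let $\gamma_\pm$ be a progressive path from the horizon to infinity, with $H_\pm$ recessive at its start and $I_\pm$ recessive at its end. Applying Eq. (5) to $H_-$ on $\gamma_-$ gives $\mathcal B$, and applying it to $H_+$ on $\gamma_+$ gives $\tilde{\mathcal B}$. On each path the square root arrives with the opposite sign, so the prefactor contributes $\pm i$. If exactly two zeros lie between the paths, these two factors are opposite and their product is 1. Thus

$$\mathcal B\tilde{\mathcal B}=\exp\Big(\oint\sqrt q\,dy\Big)\,[1+O(\mathcal E)],\tag{6}$$

where the contour runs out along $\gamma_+$ and back along $\gamma_-$.

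Set $W=K/\sqrt\Delta$. The leading part of the exponent is $2\pi J$, where

$$J(\omega)=\frac1\pi\int_{z_1}^{z_2}\frac{\sqrt{\Lambda^2\Delta-K^2}}{\Delta}\,dz\tag{7}$$

and $z_{1,2}$ are the two roots of $W=\Lambda$ between the paths. To first order, the term of Eq. (3) that is linear in $s$ adds a multiple of $\oint d\ln(iW+\sqrt{\Lambda^2-W^2})$. This winding number vanishes when $z_1=z_2$, and hence by continuity in the cases below.

*The angular eigenvalue.* We need ${}_sA_{lm}$ at complex frequencies of order $L$. We claim that it is analytic for $\Omega=a\omega/L$ in a fixed complex neighborhood of $[0,1/2]$, and that there

$${}_sA_{lm}=L^2\alpha(\Omega,\mu)+O(1),\qquad\int_{\theta_-}^{\theta_+}\!\sqrt{\alpha+\Omega^2\cos^2\theta-\frac{\mu^2}{\sin^2\theta}}\,d\theta=\pi(1-\mu).\tag{8}$$

The second equation is the Bohr–Sommerfeld condition of [4], with $\theta_\pm$ the zeros of the integrand.

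To prove the claim, put $x=\cos\theta=\tanh\xi$. The angular equation with eigenvalue $A$ becomes $S_{\xi\xi}=[L^2q_0+Lq_{\rm odd}+O(1)]S$, where $q_{\rm odd}$ is odd in $\xi$ and

$$q_0=\mu^2-(1-x^2)(A/L^2+\Omega^2x^2).$$

For real $\Omega\in[0,1/2]$ and $A/L^2=\alpha\in[3/4,1]$, this is an even single well with a nondegenerate minimum. There is a progressive path that starts at $-\infty$, passes above the left turning point, and rises slowly above the well to a point $i\xi_0$. If the turning points coincide, its last piece is the segment from $-\xi_0$ to $i\xi_0$. Reflections give four paths from $\pm\infty$ to $\pm i\xi_0$. They remain progressive under small complex changes of the parameters, uniformly by compactness.

An eigenfunction is recessive at both ends. Computing $S(i\xi_0)/S(-i\xi_0)$ from each side with Eq. (5), and equating the results, shows that

$$n_\theta\equiv\frac L{2\pi}\oint\sqrt{-q_0}\,d\xi-\frac12$$

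lies within $O(1/L)$ of an integer. The odd term drops out at first order by parity.

Since the period has nonzero derivative in $A/L^2$, the set $|n_\theta-(l-m)|\le1/2$ is a topological disk in the $A$ plane. It moves continuously with $\Omega$ and never has an eigenvalue on its boundary. At $\Omega=0$ it contains only the eigenvalue $l(l+1)-s(s+1)$. It therefore always contains one simple eigenvalue, which is analytic in $\Omega$ and obeys Eq. (8).

Cauchy's estimate now bounds the derivative of ${}_sA_{lm}$ by $O(L)$. For small $h$ and small $|2\omega-m|/m$ it follows that

$$\Lambda^2-4\omega^2=-\delta^2+O\big(m|2\omega-m|+m^2h^2\big).\tag{9}$$

***IV. Number of damped modes.*** As in [7–9], we identify the DMs with the QNMs at $a=1$. There $k=2\omega-m$, and the branch cut from $\omega=m/2$ runs vertically downward. We count modes in the cut disk

$$\mathcal D:\qquad0<|k|\le\rho m,\qquad-\pi/2<\arg k<3\pi/2 .$$

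**Theorem 1.** *There are constants $\rho,\eta_0,\beta_0>0$ such that the following hold for all large $l$.*

*(a) If $\delta^2\ge0$, there is no QNM in $\mathcal D$.*

*(b) If $\beta\ge\beta_0$ and $\eta\le\eta_0$, an arc on which $\mathrm{Re}\,J=0$ joins the real photon-orbit frequency to a point $\omega_e$ of the cut. The QNMs in $\mathcal D$ are simple and form one sequence along this arc:*

$$J(\omega_n)=i\big(n+\tfrac12\big)+O(1/\beta),\qquad n=0,\dots,N-1.\tag{10}$$

*Their number satisfies $|N-\mathrm{Im}\,J(\omega_e)|<1$, and $\mathrm{Im}\,J(\omega_e)=\beta[\nu+O(\eta)]$.*

*Proof.* Put $g=\sqrt{\omega k}$, $z=(g/\omega)e^y$, $\psi=z^{1/2}u$ and $T=\cosh y$. Then $W=2\omega+2gT$, and Eq. (3) becomes $\psi_{yy}=q\psi$ with $q=\Lambda^2-W^2-2isW_y$. By Eq. (9),

$$q=-\delta^2-4gT(m+gT)+O\big(\varepsilon\,m|g|\,e^{|\mathrm{Re}\,y|}\big),\qquad\varepsilon=\frac{|g|+1}m.\tag{11}$$

Here $\varepsilon$ is small when $\rho$ is small and $l$ is large. A QNM decays as $\mathrm{Re}\,y\to\pm\infty$ in the directions $0<\arg g\pm\mathrm{Im}\,y<\pi$. By mode stability, only the two lower quadrants of $\mathcal D$ need to be considered.

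*Step 1: left of the cut.* Here $\pi/2-O(\rho)\le\arg g\le3\pi/4$, so a QNM decays on the real $y$ axis. Define $Y>0$ by $|g|\cosh Y=m/10$. Equation (11) gives $\mathrm{Im}\,q\le-m|g|T$ for $|y|\le Y$.

For $|y|\ge Y$, the main part of $q$ is $(m^2-\delta^2)-X^2$ with $X=m+2gT$. The first term is positive, because $\alpha\ge\mu^2$ in Eq. (8), and $\arg X$ stays away from $0$ and $\pi$. Both half-lines are therefore progressive, with $\mathcal E=O(1/m)$. Equation (5) gives $\psi'/\psi=\mp\sqrt q\,[1+O(1/m)]$ at $y=\pm Y$, and so

$$0<\mathrm{Im}\,[\psi^*\psi']_{-Y}^{Y}=\int_{-Y}^Y\mathrm{Im}\,q\,|\psi|^2dy<0 .$$

This contradiction excludes QNMs left of the cut, for either sign of $\delta^2$.

*Step 2: exclusion right of the cut.* Now $-\pi/4-O(\rho)\le\arg g\le0$. Take the path $\sinh y=\tau e^{i\pi/3}$ with $\tau$ real. A QNM decays at both of its ends, so

$$\int\big(|\dot\psi|^2/\dot y+q\dot y\,|\psi|^2\big)\,d\tau=0.\tag{12}$$

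On this path $0\le\arg T<\pi/3$ and $T=|\tau|e^{i\pi/3}+O(1)$. The tangent $\dot y=e^{i\pi/3}/T$ satisfies $0<\mathrm{Im}\,\dot y<2$. Equation (11) gives

$$-q\dot y=\delta^2\dot y+4e^{i\pi/3}mg+4|\tau|e^{2\pi i/3}g^2+O(\varepsilon m|g|).$$

The third term has nonnegative imaginary part, and $4\sin(\pi/12)>1$. Hence $\mathrm{Im}(-q\dot y)\ge\delta^2\,\mathrm{Im}\,\dot y+m|g|$.

If $\delta^2\ge0$, or if $m|g|\ge2\beta^2$, the integral in Eq. (12) has negative imaginary part, which is impossible. This proves (a). In case (b) it confines the QNMs to $|t|<8$, where

$$t\equiv4mg/\beta^2 .$$

*Step 3: quantization.* Let $0<|t|\le t_1$ and $|\arg t|\le3\pi/10$, with $t_1\ge8$ fixed. Choose for $\gamma_\pm$ the lines $\mathrm{Im}\,y=\pm\pi/2$. There $T$ is imaginary, so $|\arg[-gT(m+gT)]|\le4\pi/5$. By Eq. (11), $|\arg q|\le5\pi/6$, and both lines are progressive.

Put $b=|g|e^{|\mathrm{Re}\,y|}$ and $q_1=b(m+b)$. On these lines $|q|$ is comparable to $\beta^2+q_1$, while $q'$ and $q''$ are $O(q_1)$. Therefore

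$$\mathcal E=O\Big(\int_0^\infty\frac{dq_1}{(\beta^2+q_1)^{3/2}}\Big)=O(1/\beta),$$

uniformly as $t\to0$.

The strip between the lines covers the half-plane $\mathrm{Re}\,T>0$ twice. It contains two roots of $W=\Lambda$, at $T=t^{-1}[1+O(\eta)]$, and no root of $W=-\Lambda$. By Rouché's theorem it contains exactly two zeros of $q$. Beyond first order, the spin term contributes $O(\int b^2q_1^{-3/2}db/b)=O(1/m)$ to the exponent in Eq. (6). Thus

$$\mathcal B\tilde{\mathcal B}=e^{2\pi J}\,[1+O(1/\beta)].\tag{13}$$

*Step 4: the arc.* Let $D=\Lambda-2\omega-2g=(\beta^2/2m)[1-t+O(\eta)]$. Substituting $W=2\omega+2g+\tau D$ in Eq. (7) gives

$$J=\frac{2D}\pi\int_0^1\sqrt{\frac{1-\tau}\tau}\sqrt{\frac{\Lambda+W}{4g+\tau D}}\,d\tau .$$

For $|t|\le t_0$ with $t_0$ small, the phase of $D$ times the integrand is less than $\pi/4$ in modulus. Then $\mathrm{Re}\,J/\beta$ is bounded below by a positive constant, and Eq. (4) has no root.

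For $t_0\le|t|\le t_1$ we have $J=\beta[j(t)+O(\eta)]$, also after differentiation, where

$$j(t)=\frac1\pi\int_{-y_1}^{y_1}\!\sqrt{1-t\cosh y}\,dy=\frac{1-t}{\sqrt{2t}}\;{}_2F_1\Big(\frac12,\frac12;2;\frac{t-1}{2t}\Big)\tag{14}$$

and $\cosh y_1=1/t$. Differentiating the integral and setting $t\cosh y=X=t+\tau(1-t)$ gives

$$t\,j'(t)=-\frac1\pi\int_0^1\frac X{\sqrt{X+t}}\,\frac{d\tau}{\sqrt{\tau(1-\tau)}} .$$

The phases of $X$ and $X+t$ lie between $0$ and $\arg t$, so $\mathrm{Re}(tj')<0$. The same formula shows that $\mathrm{Re}\,j\to-\infty$ along each ray. We fix $t_1$ so that $\mathrm{Re}\,j<0$ at $|t|=t_1$.

For small $\eta$, the derivative $dJ/d\ln t$ then has negative real part on a convex rectangle, so $J$ is one-to-one there. The set $\mathrm{Re}\,J=0$ is an arc that meets each ray once. Along it, $\mathrm{Im}\,J$ grows from zero as $\arg t$ decreases from zero. The cut is the curve $\arg t=-\pi/4+O(\eta^2)$, which the arc crosses once, at $\omega_e$.

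Finally, apply Rouché's theorem to Eqs. (4) and (13) in the variable $J$. There is one simple root within $O(1/\beta)$ of each value $i(n+1/2)$ on the arc, and there are no others. This gives Eq. (10) and the count, with $\nu$ defined by

$$j(t_e)=i\nu,\qquad\arg t_e=-\pi/4.\qquad\blacksquare\tag{15}$$

With $\ell=\ln t$, Eq. (14) has the expansion

$$-\sqrt2\,j=\ell+\tfrac1{16}\ell^2+\tfrac{17}{768}\ell^3+\tfrac{107}{24576}\ell^4+\cdots .$$

This series gives $|t_e|\simeq1.039$ and $\nu\simeq0.5503$. The DM branch therefore ends at $\omega_e\simeq m/2-0.067\,i\,\beta^4/m^3$.

***V. Phase boundary.*** We now express $\eta$ in terms of $\mu$. At $\Omega=\mu/2$, Eq. (8) reads

$$\mathcal I(\eta)\equiv\int_{\theta_-}^{\theta_+}\!\sqrt{\frac74+\eta-\frac1{\sin^2\theta}+\frac{\cos^2\theta}4}\,d\theta=\pi\Big(\frac1\mu-1\Big)+O(L^{-2}).$$

Reference [3] found $\mu_c$ by evaluating $\mathcal I(0)$ numerically. The integral can be done exactly. Let $\Pi=3-6x^2-x^4$, with real zeros $\pm x_1$. Integrating between them,

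$$\mathcal I(0)=\int\Big[2+\frac{1+x^2}2-\frac{1+x^2}{1-x^2}\Big]\frac{dx}{\sqrt\Pi},\qquad\mathcal I'(0)=\int\frac{dx}{\sqrt\Pi}\equiv\varpi .$$

The substitution $x=x_1\cos\phi$ produces complete elliptic integrals of modulus $\sin(\pi/12)$. For this modulus, Legendre's values [16] are

$$\mathbf K=\frac{3^{1/4}\,\Gamma(1/3)^3}{2^{7/3}\pi},\qquad4\sqrt3\,\mathbf E-2(\sqrt3+1)\mathbf K=\frac\pi{\mathbf K}.$$

They give $\varpi=3^{-1/4}\mathbf K$ and $\int(1+x^2)\,dx/\sqrt\Pi=\pi/(\sqrt3\,\varpi)$.

For the last term, set $Z=(1-3x^2)(1-x^2)^{-3/2}$, so that $1-Z^2=x^2\Pi/(1-x^2)^3$. For $0<x<x_1$,

$$\frac{(1+x^2)\,dx}{(1-x^2)\sqrt\Pi}=-\frac{dZ}{3\sqrt{1-Z^2}},$$

and $Z$ falls from $1$ to $-1$. The integral over $|x|<x_1$ is therefore $2\pi/3$. Collecting the three terms,

$$\frac1{\mu_c}=\frac13+\frac{2\varpi}\pi+\frac1{2\sqrt3\,\varpi},\qquad\varpi=\frac{\Gamma(1/3)^3}{2^{7/3}\pi}.\tag{16}$$

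This gives $\mu_c=0.74398\ldots$, the value found in [3]. Expanding about it,

$$\eta=\frac\pi{\varpi\mu_c^2}(\mu_c-\mu)+O\big((\mu_c-\mu)^2+L^{-2}\big).\tag{17}$$

Theorem 1(b) thus applies, for large $l$, to every $\mu$ in a fixed interval below $\mu_c$. In that interval,

$$\lim_{L\to\infty}\frac NL=\nu\sqrt{\frac\pi\varpi}\,\sqrt{\mu_c-\mu}\;[1+O(\mu_c-\mu)],\qquad\nu\sqrt{\frac\pi\varpi}\simeq0.885.\tag{18}$$

The window $0<\beta<\beta_0$, which the theorem omits, requires $m-\mu_cL=O(1/L)$. It contains at most one $m$ for each large $l$.

***VI. Bifurcation.*** For $a<1$ we introduce the scaled variables

$$z=\eta\zeta,\qquad k=\tfrac12m\eta^2U,\qquad h=\eta^{3/2}V,\qquad w=\hat w/\eta .$$

Then $\zeta=V\sqrt\eta\coth(V\sqrt\eta\,\hat w)$, which tends to $1/\hat w$ as $\eta\to0$. For bounded $U$ and $V$, Eqs. (3) and (9) give

$$u_{\hat w\hat w}=-\beta^2\Big[P(\zeta)+\frac{\eta\,\omega^2}{m^2}\zeta^4+O\big((\eta+\beta^{-1})(1+|\zeta|^3)\big)\Big]u,\qquad P=\zeta^3-\zeta^2+U\zeta+V^2,\tag{19}$$

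where the remainder is a cubic polynomial in $\zeta$.

Spherical photon orbits correspond to double roots of $\Lambda^2\Delta-K^2$. A double root of $P$ obeys $2\zeta^3-\zeta^2=V^2$ and $U=2\zeta-3\zeta^2$. One solution, $\zeta_0>1/2$, is real. The other two are complex conjugates. We denote the one with negative imaginary part by $\zeta_*$, and the accompanying simple root by $\zeta_3=1-2\zeta_*$. They can be written as

$$\zeta_*=-\frac{i\sin2\vartheta}{2\cos3\vartheta}e^{-i\vartheta},\qquad\zeta_3=\frac{\cos\vartheta}{\cos3\vartheta}e^{2i\vartheta},\qquad V^2=\frac{\sin^22\vartheta\cos\vartheta}{4\cos^33\vartheta},\tag{20}$$

with $0<\vartheta<\pi/6$. The corresponding value of $U$ has $\mathrm{Im}\,U<0$.

At both $\zeta_0$ and $\zeta_*$ we have $P_UP_{\zeta\zeta}\neq0$. For small $\eta$, the implicit function theorem therefore gives exact double roots $z_0$ and $z_*$ of $\Lambda^2\Delta-K^2$, at frequencies $\omega_0$ and $\omega_*$. At $\omega_*$ we define

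$$J_*(a)=\frac1\pi\int_{z_*}^{z_3}\frac{\sqrt{\Lambda^2\Delta-K^2}}\Delta\,dz=\beta\,[j_*(V)+O(\eta)],\tag{21}$$

where $z_3$ is the simple root near $\eta\zeta_3$ and the path is straight. The double root makes this integral elementary. Its limit, which also fixes the branch, is

$$\pi j_*=\int_{\zeta_*}^{\zeta_3}\frac{(\zeta-\zeta_*)\sqrt{\zeta_3-\zeta}}{\zeta^2}\,d\zeta=\sqrt{\zeta_3}\,\big[(2+\chi)\,\mathrm{artanh}\,v-3v\big].\tag{22}$$

Here $\chi=\zeta_*/\zeta_3=-ie^{-3i\vartheta}\sin\vartheta$ and $v=\sqrt{1-\chi}$, with principal branches.

We say that *a branch starts at $\omega_d$ with spacing $\sigma$* if the following holds for each fixed $n_0$ as $\beta\to\infty$. The QNMs within $(n_0+1)|\sigma|$ of $\omega_d$ are simple and are exactly

$$\omega_d+\big[n+\tfrac12+o(1)\big]\sigma,\qquad n=0,\dots,n_0 .$$

**Theorem 2.** *The function $\mathrm{Re}\,j_*(V)$ has a single zero $V_s$. Restrict $V$ to any compact interval of $(0,\infty)$ with $V_s$ in its interior, and let $\eta$ be sufficiently small. Then the equation*

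$$\mathrm{Re}\,J_*(a_s)=0\tag{23}$$

*has exactly one root in this range, and $1-a_s=\frac12V_s^2\eta^3[1+O(\eta)]$. If $V$ stays a fixed distance from this root, the following hold as $\beta\to\infty$, uniformly in $\eta$ and $V$.*

*(a) A branch starts at $\omega_0$, with spacing $\sigma_0=-\frac i2\eta^{3/2}[\zeta_0\sqrt{3\zeta_0-1}+O(\eta)]$.*

*(b) If $a>a_s$, a second branch starts at $\omega_*$, with spacing $\sigma_*=\frac12\eta^{3/2}[\zeta_*\sqrt{1-3\zeta_*}+O(\eta)]$.*

*(c) If $a<a_s$, there is no QNM within $c\beta|\sigma_*|$ of $\omega_*$, for some constant $c>0$.*

For small $V$ we have $\zeta_*\approx-iV$, so $\omega_*\approx m/2-i\beta h/2$ and $\sigma_*\approx-ih/2$. These values reproduce Eq. (1), which identifies the second branch as the ZDMs. Equation (23) says that the start of this branch obeys the same condition, $\mathrm{Re}\,J=0$, that locates the DMs. It makes precise the observation in [3] that branching begins when the fundamental ZDM meets the last DM.

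*Proof. Step 1: the threshold.* Along the family of double roots, $dU=-d(V^2)/\zeta_*$. Differentiating $\int\sqrt{-P}\,d\zeta/\zeta^2$ under the integral gives

$$\pi\frac{dj_*}{d\ln V}=\frac{V^2}{\zeta_*}\int_{\zeta_*}^{\zeta_3}\frac{d\zeta}{\zeta^2\sqrt{\zeta_3-\zeta}}=-|\zeta_3|^{1/2}e^{i\vartheta}\,(v+\chi\,\mathrm{artanh}\,v).$$

Since $\chi$ lies in the third quadrant and $|\chi|<1/2$, we have $|v|>1$ and $0<\arg v<\pi/12$. Hence $\mathrm{Re}(e^{i\vartheta}v)>1/\sqrt2$.

Also $\mathrm{Im}\,\mathrm{artanh}\,v>0$ and $\mathrm{Re}\,\mathrm{artanh}\,v=\ln(|1+v|/\sqrt{\sin\vartheta})$. It follows that

$$\mathrm{Re}\big(e^{i\vartheta}\chi\,\mathrm{artanh}\,v\big)\ge-2\sin^2\vartheta\,\ln\frac{2.3}{\sqrt{\sin\vartheta}}>-0.6 .$$

Because $|\zeta_3|>1$, we obtain $\pi\,d\,\mathrm{Re}\,j_*/d\ln V<-0.1$. So $\mathrm{Re}\,j_*$ decreases from $+\infty$ to $-\infty$ and has one simple zero. The error in Eq. (21) is analytic in $V$, so its derivative is also $O(\eta)$. This proves the statement about Eq. (23), and shows that $\mathrm{Re}\,J_*>0$ exactly when $a>a_s$.

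*Step 2: the paths.* We use rays $\arg(1/\hat w)=\phi$ with $\pi/2\le|\phi|\le2\pi/3$, taking $\phi>0$ for $\gamma_+$ and $\phi<0$ for $\gamma_-$. On compact parts of such a ray, for small $\eta$, it suffices that

$$-P/\zeta^2=1-\zeta-U/\zeta-V^2/\zeta^2\tag{24}$$

have positive real part.

For large $|\zeta|$, the corresponding quantity is $-\zeta(1+\eta\zeta/4)$ up to a small relative error. The phase of this product is at most $\pi/2$ in modulus, so the ray stays progressive out to infinity.

Toward the horizon, we leave the ray at a large fixed $|\hat w|$ and continue $\gamma_\pm$ in the direction $e^{\mp i\pi/4}$ of the $\hat w$ plane. There $\zeta$ is small, $d\zeta/d\hat w=O(|\hat w|^{-2})$, and the bracket in Eq. (19) is close to $V^2$. This piece is progressive because $\mathrm{Im}\,\hat w$ is monotonic on it, and it reaches $\mathrm{Re}\,w=+\infty$.

The solutions $H_\pm$ and $I_\pm$ are recessive at the ends of $\gamma_\pm$, and both ends contribute $O(1/\beta)$ to $\mathcal E$.

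*Step 3: the real orbit.* On the rays $\zeta=\pm i\tau$, the real part of Eq. (24) is

$$1\mp\frac{\mathrm{Im}\,U}\tau+\frac{V^2}{\tau^2}.\tag{25}$$

This is positive for $|\mathrm{Im}\,U|<2V$. Near $\omega_0$ exactly two zeros lie between the rays, since the third root $1-2\zeta_0$ is negative. So Eq. (13) holds there. Expanding about the top of the barrier gives $J(\omega_0)=0$ and $dJ/d\omega=i/\sigma_0$. Rouché's theorem then proves (a).

*Step 4: the complex orbit.* Keep $\phi=\pi/2$ for $\gamma_+$, which is progressive by Eq. (25) because $\mathrm{Im}\,U<0$. For $\gamma_-$ take the ray through the double root $w_*$. At $\omega_*$, in the limit $\eta\to0$, this ray is $\zeta=\tau\zeta_*$ and

$$-P/\zeta^2=(1-1/\tau)^2(\zeta_3-\tau\zeta_*).$$

The last factor has positive real part by Eq. (20). Each half of $\gamma_-$ is therefore progressive from its outer end toward the double root.

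To find the exponential factors, let $G=\int_{z_3}^z\sqrt{\Lambda^2\Delta-K^2}\,dz/\Delta$ at $\omega_*$. We define it between the two paths, with a radial cut from $z_3$ to infinity. Up to prefactors, we may take $H_\pm\sim e^{\pm G}$ and $I_\pm\sim e^{-G}$ on $\gamma_\pm$. This respects the normalization of Sec. II, because $G$ changes sign across the cut. The Wronskian of $H_+$ and $I_+$, which gives $\tilde{\mathcal B}$, then has no exponential factor. The Wronskian of $H_-$ and $I_-$, which gives $\mathcal B$, has the factor $e^{-2G(z_*)}=e^{2\pi J_*}$.

Near the double root, put

$$\lambda=\frac{2(\omega-\omega_*)}{\sigma_*},\qquad\xi=\beta^{1/2}\big[(1-3\zeta_*)^{1/4}+O(\eta)\big]\Big(1-\frac w{w_*}\Big).$$

We fix the $O(\eta)$ terms here and in $\sigma_*$ so that, for bounded $\lambda$ and $\xi$, Eq. (3) becomes

$$u_{\xi\xi}=\big[\xi^2-\lambda+O(\beta^{-1/2})\big]u .$$

The spin term does not shift $\lambda$. Indeed, the double-root conditions $K^2=\Lambda^2\Delta$ and $KK_z=\Lambda^2z$ imply $\Delta K_z-zK=0$.

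On the parts of $\gamma_-$ with $|\xi|\ge\xi_1$, for large fixed $\xi_1$, Eq. (5) applies with $\mathcal E=O(\xi_1^{-2}+\beta^{-1})$. Divide $H_-$ and $I_-$ by their values at the inner ends of these parts. As $\beta\to\infty$, any limit solves Weber's equation and, by Eq. (5), is bounded on its own half-line. The limits are thus the Weber solutions recessive at $\xi=-\infty$ and $\xi=+\infty$. Their Wronskian is a nonzero multiple of $1/\Gamma[(1-\lambda)/2]$.

In the product $\mathcal B\tilde{\mathcal B}$, the contributions of the two ends to the exponents cancel exactly. On the remaining compact parts, replacing $Q$ by $\Lambda^2\Delta-K^2$ at $\omega_*$ changes the exponents by $O(\ln\beta)$. Hence, for bounded $\lambda$,

$$\mathcal B\tilde{\mathcal B}=\mathcal N(\lambda)\left[\frac1{\Gamma[(1-\lambda)/2]}+o(1)\right],\qquad\ln|\mathcal N|=2\pi\,\mathrm{Re}\,J_*+O(\ln\beta),\tag{26}$$

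with $\mathcal N$ analytic and nonzero.

If $a>a_s$, then $\mathcal N$ is exponentially large. By Rouché's theorem, Eq. (4) has one simple root near each $\lambda=2n+1$, and no other root in $|\lambda|\le2n_0+2$. This proves (b).

For (c), fix a small $d>0$ and let $U$ be within $d^3$ of its value at $\omega_*$. Equation (5) still applies on $\gamma_-$ outside the segment $|w/w_*-1|\le d$. On that segment the coefficient in Eq. (19) is $O(\beta^2d^2)$. By Gronwall's inequality, solutions grow across it by a factor of at most $\exp O(\beta d^2)$. The change in $U$ alters the remaining exponents by $O(\beta d^3|\ln d|)$. Therefore

$$\ln|\mathcal B\tilde{\mathcal B}|\le2\pi\,\mathrm{Re}\,J_*+O(\beta d^2)+o(\beta).$$

If $a<a_s$, this is negative for small $d$ and large $\beta$, so Eq. (4) has no root. $\blacksquare$

At $\vartheta=0.15$, the quantity $\pi|\zeta_3|^{-1/2}\,\mathrm{Re}\,j_*$ equals $0.0105$ and has slope $-9.3$. Its zero is thus at $\vartheta\simeq0.1511$, where $V_s\simeq0.1736$. With Eq. (17),

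$$\lim_{L\to\infty}(1-a_s)=\frac{V_s^2}2\Big(\frac\pi{\varpi\mu_c^2}\Big)^3(\mu_c-\mu)^3\,[1+O(\mu_c-\mu)],\tag{27}$$

and the coefficient is about $1.54$. The bifurcation therefore occurs a finite distance from extremality even as $l\to\infty$. By contrast, the benchmark spin $a_c$ of [3], at which the two fundamental modes decay equally fast, has $1-a_c\propto L^{-2}$.

For $l=10$ and $m=7$, the leading term of Eq. (18) gives $\mathrm{Im}\,J(\omega_e)\approx2.6$, which admits $n=0,1,2$. Equation (27) gives $1-a_s\approx7\times10^{-4}$. Reference [3] reports three DMs for this case, and a split between $1-a=10^{-3}$ and $10^{-4}$. The comparison is only indicative, since $\eta\approx0.4$ is not small; the leading term of Eq. (2) gives $1.2\times10^{-3}$ instead.

***VII. Conclusions.*** Near the phase boundary and at large $l$, we have found every DM in a disk of radius proportional to $m$ around $m/2$, together with the spin at which the ZDM branch appears. The ratio $N/L$ vanishes at $\mu_c$ with exponent $1/2$, and $1-a_s$ vanishes with exponent $3$. For $\delta^2\ge0$ the disk contains no DM, all the way to $m=l$.

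We have not made the constants $\rho$, $\eta_0$ and $\beta_0$ explicit. Our count does not include strongly damped modes outside the disk, and isolated DMs are known to occur for $l=m=2,3$ [8,9]. Theorem 2 describes where the branches start, and does not give their global shape. Equations (10) and (23) also make sense farther from $\mu_c$. We expect them to hold there as long as suitable progressive paths exist, but we have not proved this.
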